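\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Laurent Calogero--Moser integrals for all parameters]{Generalised eigenspaces of the Laurent Calogero--Moser integrals for all values of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the action of the algebra $\mathcal D(k,p_0)$ of quantum Calogero--Moser integrals on Laurent symmetric functions for all complex $k$ and $p_0$. Every generalised eigenspace is a free module over the image of this algebra. The rank is one, unless $k$ is negative rational and $kp_0\in\mathbb Z+k\mathbb Z$, in which case it is infinite. The image is a tensor product of dual numbers whenever $k$ is not positive rational. For positive rational $k$ it is the cohomology ring of an explicit projective variety. This extends a theorem of Sergeev and Veselov, in which $k$ was transcendental.
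\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda^{\pm}$ be the polynomial algebra in the variables $p_a$, $a\in\mathbb Z\setminus\{0\}$. It carries an action of a commutative algebra $\mathcal D(k,p_0)$ of quantum Calogero--Moser--Sutherland (CMS) integrals, which depends on the coupling constant $k$ and the ``dimension'' $p_0$. For generic parameters this action is diagonal in the basis of {\it Jack--Laurent symmetric functions} $P_\alpha$ of Sergeev and Veselov \cite{SV1}, where $\alpha=(\lambda,\mu)$ is a pair of partitions. For special parameters the eigenvalues collide and the functions $P_\alpha$ may have poles. One then has only a decomposition $\Lambda^\pm=\bigoplus V_E$ into generalised eigenspaces, labelled by classes $E$ of bipartitions.

In \cite{SV2} the same authors studied this decomposition for irrational $k$ and $p_0=n+k^{-1}m$ with $m,n\in\mathbb Z_{>0}$. They showed that $\dim V_E=2^r$ for some $r$. For {\it transcendental} $k$ they proved (Theorem 4.1 there) that the integrals act on $V_E$ through the regular representation of
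$$
\mathfrak A_r=\mathbb C[\varepsilon_1,\dots,\varepsilon_r]/(\varepsilon_1^2,\dots,\varepsilon_r^2).
$$
Sergeev \cite{Se} later obtained the analogous theorem for the deformed CMS system, again for transcendental $k$. This leaves out the values $k=-1/2,-1,-2$ arising from symmetric superspaces \cite{SV3}. The case $k=-1$, where $P_\alpha$ does not depend on $p_0$, is treated in \cite{SV1}. We know of no description of the Laurent case for other rational $k\neq0$.

In this paper we remove all restrictions on the parameters.

\begin{thm}\label{main}
Let $k,p_0$ be any complex numbers, $V_E$ a generalised eigenspace of $\mathcal D(k,p_0)$ and $A_E$ the image of $\mathcal D(k,p_0)$ in $\mathrm{End}\,V_E$.

$1)$ $V_E$ is a free $A_E$-module. Its rank is countably infinite if $k\in\mathbb Q_{<0}$ and $kp_0\in\mathbb Z+k\mathbb Z$. In all other cases $V_E$ is the regular representation of $A_E$.

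$2)$ If $k\notin\mathbb Q_{>0}$, then $A_E\cong\mathfrak A_r$. Here $r$ is the number of neutral loops of $E$, defined in Section 3 (and $r=0$ for $k=0$).

$3)$ If $k\in\mathbb Q_{>0}$, then $A_E\cong H^*(X_E,\mathbb C)$ for the projective variety $X_E$ defined in Section 5. For every such $k$ and every $p_0$, some $A_E$ is not a tensor product of dual numbers.
\end{thm}

Thus the range of $k$ in the second part is the largest possible. The passage from transcendental to irrational $k$ is easy: one uses all the integrals instead of the first few. Most of the work concerns rational $k$, where the classes are no longer of the form described in \cite{SV2}.

The paper is organised as follows. In the next section we normalise $P_\alpha$ so that the Pieri coefficients become residues of one rational function. Formulas of this kind are familiar for the usual Jack functions \cite{Ke,ScV}. In the third section we describe the classes for $k\notin\mathbb Q_{\ge0}$ by means of two paths. Pairs of polygonal lines were used for irrational $k$ in \cite{Se}. Our charged loops resemble the weight diagrams of \cite{BS}, and infinite orbits for negative rational parameter appear in \cite{SV4}.

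In the fourth section we determine which linear combinations of the $P_\alpha$ are regular at a given point. As in \cite{SV2}, the main tool is multiplication by $p_1$. For $k\notin\mathbb Q_{\geq0}$ we also obtain a product formula for a regular basis and the exact order of the pole of $P_\alpha$. In the fifth section we prove Theorem \ref{main}. Its third part is a Laurent analogue of the known relation between Jack functions and Hilbert schemes \cite{Na,LQW}.

\section{Integrals and Pieri formula}

Put $z=kp_0$. For a box $x=(ij)$ set
$$
c(x)=j-1+k(i-1),\qquad \hat c(x)=z-j-ki.
$$
The {\it size} of $\alpha=(\lambda,\mu)$ is $|\lambda|+|\mu|$. We filter $\Lambda^\pm$ by giving $p_a$ the size $|a|$. Let $*$ be the involution $p_a\mapsto p_{-a}$, and let $\Lambda^+$ and $\Lambda^-$ be the subalgebras generated by $p_a$ with $a>0$ and $a<0$.

We use the following facts from \cite{SV1}. For $p_0=N\ge l(\lambda)+l(\mu)$ the homomorphism $\varphi_N:p_a\mapsto x_1^a+\dots+x_N^a$ takes $P_\alpha$ to the monic Jack polynomial $P_\chi$ with
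$$
\chi=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1).
$$
For large $N$ the map $\varphi_N$ is injective on elements of bounded size, so identities rational in $p_0$ can be checked at $p_0=N\gg0$. Further, $P_{\lambda,\emptyset}=P_\lambda$ is the usual Jack function with Jack parameter $-1/k$, and $P_{\lambda,\mu}^*=P_{\mu,\lambda}$.

The algebra $\mathcal D(k,p_0)$ is generated by operators $\mathcal B^{(s)}$, $s\geq1$, which are polynomial in $p_0$ and satisfy (see \cite[Theorem 2.1]{SV2})
\begin{equation}\label{bs}
\mathcal B^{(s)}P_\alpha=b_s(\alpha)P_\alpha,\qquad b_s(\alpha)=\sum_{x\in\lambda}c(x)^{s-1}-\sum_{y\in\mu}\hat c(y)^{s-1}.
\end{equation}
The CMS operator $\mathcal L=2\mathcal B^{(2)}+(1+k-z)\mathcal B^{(1)}$ has the form
\begin{equation}\label{L}
\mathcal L=\sum_{a,b\ne0}p_{a+b}\partial_a\partial_b+\mathcal L',\qquad \partial_a=a\frac{\partial}{\partial p_a},
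\end{equation}
where $\mathcal L'$ is a derivation preserving $\Lambda^+$, $\Lambda^-$ and the size. We write $e(\alpha)$ for its eigenvalue on $P_\alpha$.

\begin{lemma}\label{basic}
$1)$ The coefficients of $P_\alpha$ lie in $\mathbb Q(k,z)$. Their poles lie on the lines $k=q$, $q\in\mathbb Q_{\ge0}$, and $z=m+kn$, $m,n\in\mathbb Z_{>0}$. The difference $P_\alpha-P_\lambda P_\mu^*$ has smaller size than $\alpha$.

$2)$ The matrix elements of $\mathcal B^{(s)}$ are polynomials in $k$ and $p_0$.
\end{lemma}

\begin{proof}
The first part is clear for $\lambda=\emptyset$. For $\beta=(\lambda\cup x,\mu)$ we have, by the proof of Theorem 4.1 in \cite{SV1},
$$
P_\beta=V^{-1}\prod_{\beta'}\frac{\mathcal L-e(\beta')}{e(\beta)-e(\beta')}\,(p_1P_\alpha).
$$
Here $V$ is the coefficient of $P_{\lambda\cup x}$ in $p_1P_\lambda$, and $\beta'\neq\beta$ runs over the bipartitions obtained from $\alpha$ by adding a box $x'$ to $\lambda$ or removing a box $y$ from $\mu$. The zeros of $V$ lie in $\mathbb Q_{\ge0}$, see (\ref{Vi}) below. The other denominators are $2(c(x)-c(x'))$ and $2(c(x)-\hat c(y))$. This locates the poles. By (\ref{L}), each $P_\nu P_\mu^*$ is an eigenvector of $\mathcal L$ with eigenvalue $e(\nu,\mu)$ modulo terms of smaller size. So the same formula gives the leading term by induction.

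For the second part let $p_0=N$ and $\xi_i=\chi_i+k(i-1)$. Then
$$
b_s(\alpha)=\sum_{i=1}^N\big(g(\xi_i)-g(k(i-1))\big),
$$
where $g$ is a polynomial with $g(u+1)-g(u)=u^{s-1}$. Hence $\varphi_N$ intertwines $\mathcal B^{(s)}$ with a symmetric polynomial in the Cherednik operators \cite{Op}, which depends polynomially on $k$. Interpolation in $p_0$ gives the claim.
\end{proof}

Thus $\mathcal D(k,p_0)$ is defined for all complex parameters. Two bipartitions are called {\it equivalent} at $(k,p_0)$ if all their $b_s$ coincide. By Vandermonde's determinant this means that they have the same function
$$
\eta_\alpha(v)=\#\{x\in\lambda: c(x)=v\}-\#\{y\in\mu:\hat c(y)=v\},\qquad v\in\mathbb C.
$$
For a class $E$ we denote this function by $\eta_E$. The integrals preserve the filtration by size. Specialising the characteristic polynomials of their linear combinations, we get $\Lambda^\pm=\bigoplus V_E$ with $\dim V_E=|E|$.

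If $k=0$, then $c(x)=j-1\geq0$ and $\hat c(y)=-j<0$, so $\eta_\alpha$ determines the columns of both diagrams. All $V_E$ are then one-dimensional and Theorem \ref{main} holds. From now on $k\ne0$.

Let $R$ be a Noetherian local $\mathbb C[k,z]$-algebra with maximal ideal $\mathfrak m$. For a finite set $Y$ of bipartitions let $\mathcal R_Y$ be the $R$-algebra of functions $Y\to R$ generated by the $b_s$. The first part of the next lemma is a form of the projector argument in \cite[Proposition 3.1]{SV2}.

\begin{lemma}\label{local}
$1)$ Let $Y=\bigsqcup Y_i$ be the decomposition according to the values of all $b_s$ modulo $\mathfrak m$. Then $\mathcal R_Y=\prod\mathcal R_{Y_i}$, and each factor is local.

$2)$ For $v\in R$ and $f\in R[u]$ the algebra $\mathcal R_Y$ contains the function
$$
\sum_{x\in\lambda,\ c(x)\equiv v}f(c(x))-\sum_{y\in\mu,\ \hat c(y)\equiv v}f(\hat c(y)),
$$
where the congruences are modulo $\mathfrak m$.
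\end{lemma}

\begin{proof}
Since $R^{Y_i}$ is finite over $\mathcal R_{Y_i}$, every maximal ideal of $\mathcal R_{Y_i}$ comes from evaluation at a point of $Y_i$ modulo $\mathfrak m$. So $\mathcal R_{Y_i}$ is local. The kernels of the maps $\mathcal R_Y\to\mathcal R_{Y_i}$ are therefore pairwise comaximal, which gives the first part.

Only finitely many residues of $c(x)$ and $\hat c(y)$ occur on $Y$. Choose representatives $v'$ for those different from the residue of $v$. For any $N$ there is a polynomial congruent to $f$ modulo $(u-v)^N$ and divisible by all $(u-v')^N$. Summing it over all boxes as in (\ref{bs}), we see that our function lies in $\mathcal R_Y+\mathfrak m^NR^Y$. It remains to apply Krull's intersection theorem.
\end{proof}

We now turn to the Pieri formula. Put
$$
\zeta(u)=\frac{u(u-1-k)}{(u-1)(u-k)}=\zeta(1+k-u)
$$
and $G_\alpha=G^+_\lambda G^-_\mu$, where
$$
G^+_\lambda(u)=\frac1u\prod_{x\in\lambda}\zeta(u-c(x)),\qquad G^-_\mu(u)=(u-z)\prod_{y\in\mu}\zeta(u-\hat c(y))^{-1}.
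$$
These products telescope. The poles of $G_\alpha$ are the points $c(x)$ with $x$ addable to $\lambda$ and $\hat c(y)$ with $y$ removable from $\mu$. The zeros are the points $c(x)+1+k$ with $x$ removable from $\lambda$ and $\hat c(y)+1+k$ with $y$ addable to $\mu$. For a zero $v$ let $\alpha^v$ be the result of removing the corresponding $x$, or adding the corresponding $y$. Then
\begin{equation}\label{shift}
b_s(\alpha^v)=b_s(\alpha)-(v-1-k)^{s-1}.
\end{equation}

Define $\hat P_\alpha=P_\alpha/W_\alpha$, where
\begin{equation}\label{W}
W_\alpha=n_\lambda n_\mu M_\alpha,\qquad n_\lambda=\prod_{(ij)\in\lambda}\big(\lambda_i-j+1-k(\lambda'_j-i)\big),
\end{equation}
$$
M_\alpha=\frac{\prod_{x\in\lambda}\prod_{y\in\mu}\zeta(z-1-k-c(x)-c(y))}{\prod_{x\in\lambda}(c(x)+1+k-z)\prod_{y\in\mu}(c(y)+1+k-z)}.
$$
Note that $W_{\lambda,\mu}=W_{\mu,\lambda}$ and
\begin{equation}\label{ratio}
M_{\lambda\cup x,\mu}/M_{\lambda,\mu}=G^-_\mu(c(x)+1+k)^{-1}.
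\end{equation}
From now on we identify a linear combination $\sum\phi(\beta)\hat P_\beta$ with the finitely supported function $\phi$. Then $\mathcal B^{(s)}$ acts as multiplication by $b_s$, and $*$ interchanges $\lambda$ and $\mu$.

\begin{proposition}
Multiplication by $p_1$ is given by
\begin{equation}\label{pieri}
(p_1\phi)(\beta)=k^{-1}\sum_{v}\phi(\beta^v)\Res_{u=v}G_\beta(u)^{-1},
\end{equation}
where $v$ runs over the zeros of $G_\beta$.
\end{proposition}

\begin{proof}
Let $p_0=N\gg0$. Then $G_\alpha(u)=\prod_{r=1}^N(u-\xi_r-k)/(u-\xi_r)$. Let $\chi^i$ be obtained from $\chi$ by adding $1$ to $\chi_i$. The Pieri formula in $N$ variables \cite[Theorem 3.4]{SV1} reads $p_1P_\chi=\sum_iV_iP_{\chi^i}$, with the sum over non-increasing $\chi^i$ and
\begin{equation}\label{Vi}
V_i=\prod_{r<i}\frac{(\xi_i-\xi_r-k)(\xi_i-\xi_r+1+k)}{(\xi_i-\xi_r)(\xi_i-\xi_r+1)}.
\end{equation}
Put
$$
W_\chi=\prod_{r<s}\ \prod_{t=1}^{\chi_r-\chi_s}\frac{t+k(r-s+1)}{t+k(r-s)}.
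$$
Then
\begin{equation}\label{Wchi}
\frac{W_{\chi^i}}{W_\chi}=\prod_{r<i}\frac{\xi_i-\xi_r}{\xi_i-\xi_r-k}\prod_{r>i}\frac{\xi_i-\xi_r+1+k}{\xi_i-\xi_r+1}.
\end{equation}
Hence
$$
V_i\frac{W_{\chi^i}}{W_\chi}=\prod_{r\ne i}\frac{\xi_i-\xi_r+1+k}{\xi_i-\xi_r+1}=k^{-1}\Res_{u=\xi_i+1+k}G_{\chi^i}(u)^{-1},
$$
and it remains to check that $W_\chi=W_\alpha$.

Let $\mu=\emptyset$. Fix $r$ and $t$, and put $j=\lambda_r-t+1$. The product over $s$, which runs through $\lambda_j'<s\le N$, telescopes to $(t-k(\lambda'_j-r))/(t+kr-z)$. Multiplying over $r$ and $t$ gives (\ref{W}). The case $\lambda=\emptyset$ follows by symmetry.

In general we add boxes to $\lambda$ one at a time. Let $x$ be added in row $i$. Replacing $\emptyset$ by $\mu$ multiplies (\ref{Wchi}) by $\prod_{y\in\mu}\zeta(c(x)+1+k-\hat c(y))$. By (\ref{ratio}) it multiplies $W_{\lambda\cup x,\mu}/W_{\lambda,\mu}$ by the same factor.
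\end{proof}

\section{Equivalence relation}

In this section $k\notin\mathbb Q_{\ge0}$ and $z$ are fixed numbers. If $k$ is rational we write $k=-a/a'$ with coprime positive integers $a,a'$.

Consider the oriented graph with vertex set $\mathbb C$, {\it horizontal} edges $u\to u+1$ and {\it vertical} edges $u\to u-k$. The two kinds of edges are distinguished even when $k=-1$. This graph has no oriented cycles.

The boundary of a Young diagram is a lattice path in the plane $(i,j)$, which comes from infinity along the axis $j=0$ and leaves along the axis $i=0$. To $\alpha=(\lambda,\mu)$ we attach two paths in our graph. The path $\Gamma^+$ is the image of the boundary of $\lambda$ under $(i,j)\mapsto j+ki$. The path $\Gamma^-$ is the image of the boundary of $\mu$ under $(i,j)\mapsto z-j-ki$, traversed backwards. So $\Gamma^+$ is vertical at the beginning and horizontal at the end, and $\Gamma^-$ is the other way round.

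We say that a path has an {\it HV corner} at $u$ if it enters $u$ horizontally and leaves vertically. {\it VH corners} are defined similarly. The HV and VH corners of $\Gamma^\pm$ are respectively the zeros and the poles of $G^\pm$. The involution $*$ acts on pairs of paths by the reflection $u\mapsto z-u$.

Adding a box with $c(x)=u$ to $\lambda$ replaces
$$
u+k\to u\to u+1\qquad\text{by}\qquad u+k\to u+k+1\to u+1.
$$
Adding a box with $\hat c(y)=u$ to $\mu$ has the opposite effect. So $\eta_\alpha$ determines the multiset of edges of $\Gamma^+\sqcup\Gamma^-$. Conversely, the multiplicity of the vertical edge ending at $u$ differs from that for $(\emptyset,\emptyset)$ by $\eta_\alpha(u-1)-\eta_\alpha(u)$. Hence {\it two bipartitions are equivalent if and only if they have the same multiset of edges}.

Call the common vertices of the two paths {\it junctions}. Both paths visit them in the same order. Two consecutive junctions bound a {\it segment}, which consists of two {\it routes}. The segment is {\it trivial} if both routes are the same edge, and otherwise it is a {\it loop}. A loop is {\it neutral} if its routes contain equally many horizontal edges, and {\it charged} if not. All these notions depend only on the class $E$. For irrational $k$ all loops are neutral.

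\begin{lemma}\label{loops}
In a neutral loop one route (the inner one) starts vertically and ends horizontally, and the other (the outer one) starts horizontally and ends vertically. In a charged loop the numbers of horizontal edges differ by exactly $a$, and each route starts and ends with edges of the same kind.
\end{lemma}

\begin{proof}
The first edges of the two routes are of different kinds, and so are the last edges. For irrational $k$ the routes lift to lattice paths in the plane which meet only at their ends, and the claim is clear.

Let $k=-a/a'$. The real coordinate $u$ increases along the routes. Let $f(u)$ be the difference between the numbers of horizontal steps they have made up to $u$, interpolated linearly. At the end of the loop $f\in a\mathbb Z$. Suppose that $f(u)\in a\mathbb Z$ at an interior point. Then suitable lifts of the two routes meet over $u$, because the vector made of $a$ horizontal and $-a'$ vertical steps projects to zero. Lattice paths meet only at vertices or along common edges, so we would get a junction inside the loop or a trivial segment.

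Hence, ordering the routes suitably, $0<f<a$ inside the loop, and the final value is $0$ or $a$. The signs of the slope of $f$ at the two ends give the kinds of the edges.
\end{proof}

A neutral loop is {\it empty} for $\alpha$ if $\Gamma^+$ takes the inner route, and {\it filled} otherwise. We denote the number of empty loops by $o(\alpha)$. A {\it cube} is the set of all pairs of paths obtained from a given one by exchanging the routes in some neutral loops. For irrational $k$ the following description is that of \cite[Theorem 2.5 and Corollary 2.6]{SV2}.

\begin{thm}\label{classes}
Every class $E$ has a finite number $r$ of neutral loops, and it is a union of cubes with $2^r$ elements each.

$1)$ If $k\notin\mathbb Q$ or $z\notin\mathbb Z+k\mathbb Z$, then $E$ is a single cube. Otherwise its cubes are in bijection with all partitions.

$2)$ Filling the $i$-th neutral loop adds to $\lambda$ a non-empty skew diagram $\nu_i$. It adds to $\mu$ a set of boxes whose values $\hat c$ form the multiset $c(\nu_i)$. The multisets $c(\nu_1),\dots,c(\nu_r)$ are pairwise disjoint and depend only on $E$.
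\end{thm}

\begin{proof}
Any two elements of $E$ have the same edges, so they differ by exchanging the routes in some loops. The parts before the first junction or after the last one cannot be exchanged, because of their directions at infinity.

An exchange in a neutral loop replaces a piece of the boundary of a diagram by another monotone lattice path with the same ends. So it gives a diagram again, and $\nu_i$ is the region between the two lifted routes. The statement about $\mu$ holds because $\eta$ does not change. For irrational $k$ the function $c$ is injective. For rational $k$ the values $c(\nu_i)$ lie strictly between the ends of the loop. In both cases they are disjoint for different loops.

If $z\notin\mathbb Z+k\mathbb Z$, there are no junctions. If $k$ is irrational, there are finitely many. In the remaining case, far from the origin one path is vertical and the other is horizontal. There the junctions follow each other at distance $a$ and all loops are charged. So $r$ is finite and the charged loops can be numbered by $\mathbb Z$.

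Mark a charged loop if $\Gamma^+$ takes the route with more horizontal edges. A choice of routes gives the boundaries of two diagrams precisely when it differs from the choice for $\alpha$ in finitely many loops and keeps the total number of horizontal edges of $\Gamma^+$. By Lemma \ref{loops} the last condition says that as many marks are added as removed. Such markings are the Maya diagrams of a fixed charge, and these correspond to partitions.
\end{proof}

Let $E_0$ be the class of $(\emptyset,\emptyset)$, and let $r_0$ be the number of its neutral loops. All of them are empty for $(\emptyset,\emptyset)$. Let $q(E)$ be the number of charged loops of $E$ minus that of $E_0$. Both are counted between two distant junctions, outside which the edges of $E$ and $E_0$ agree. Put
$$
\tau(E)=\tfrac12q(E)-r_0.
$$
For irrational $k$ this does not depend on $E$. It equals $-1$ if $z=m+kn$ with $m,n\in\mathbb Z_{>0}$, and $0$ otherwise.

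\begin{proposition}\label{order}
Replace $z$ by $z+h$ in $W_\alpha$, where $\alpha\in E$. The order of vanishing of the result at $h=0$ is $\tau(E)+o(\alpha)$.
\end{proposition}

\begin{proof}
Count the points which $\Gamma^+$ leaves vertically and $\Gamma^-$ leaves horizontally. Count also the points which $\Gamma^+$ enters horizontally and $\Gamma^-$ enters vertically. Let $\sigma(\alpha)$ be half of the total; in the infinite case we count between distant junctions as above.

By Lemma \ref{loops} an empty loop contributes $1$ to $\sigma$, a filled loop $0$ and a charged loop $1/2$. For irrational $k$ the infinite tails contribute nothing. Indeed, their lifts to the plane are disjoint, which forces $\Gamma^+$ to enter the first junction vertically and to leave the last one horizontally. Therefore $\tau(E)+o(\alpha)=\sigma(\alpha)-\sigma(\emptyset,\emptyset)$.

Add a box $x$ to $\lambda$ and put $v=c(x)+1+k$. Then $\Gamma^+$ loses the vertical edge leaving $v-1$ and the horizontal edge entering $v-k$. It gains the horizontal edge entering $v$ and the vertical edge leaving $v$. So $2\sigma$ changes by
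$$
[\text{H out}]-[\text{H in}]+[\text{V in}]-[\text{V out}],
$$
where the brackets indicate the edges of $\Gamma^-$ at $v$. Thus $\sigma$ changes by $1$ if $\Gamma^-$ has a VH corner at $v$, by $-1$ if it has an HV corner there, and by $0$ otherwise.

By (\ref{ratio}) the order of $W_\alpha$ changes in the same way, since $n_\lambda\neq0$. Both quantities are symmetric in $\lambda$ and $\mu$ and vanish for $(\emptyset,\emptyset)$, so they are equal.
\end{proof}

\section{Regular combinations and regular basis}

Fix a point $(k_0,z_0)$ with $k_0\ne0$. Classes, paths and loops will refer to this point. If $k_0\notin\mathbb Q_{>0}$, we put
$$
k=k_0,\qquad z=z_0+h,\qquad R=\mathbb C[[h]].
$$
If $k_0\in\mathbb Q_{>0}$, we vary both parameters and put $R=\mathbb C[[k-k_0,z-z_0]]$.

By Lemma \ref{basic} the functions $\hat P_\beta$ form a basis over the fraction field of $R$. Our aim is to describe the module $L=R\otimes\Lambda^\pm$ of {\it regular} elements in terms of the coefficients $\phi(\beta)$.

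\begin{lemma}\label{compare}
Let $L'$ be an $R$-module of finitely supported functions, which contains $\hat P_{\emptyset,\emptyset}=1$ and is stable under $*$, $p_1$, $b_1$ and $b_2$.

$1)$ $L\subset L'$.

$2)$ Suppose that $k_0\notin\mathbb Q_{>0}$, and that $\phi(\beta)/W_\beta\in R$ whenever $\phi\in L'$ and $\beta$ has maximal size in the support of $\phi$. Then $L=L'$.
\end{lemma}

\begin{proof}
By (\ref{L}) we have $[[\mathcal L,p_1],p_a]=2a\,p_{a+1}$ for $a>0$. So $L'$ is stable under all $p_a$ with $a>0$, and by $*$ under those with $a<0$. This proves the first part.

In the second part all $P_\lambda P_\mu^*$ lie in $L\subset L'$. By Lemma \ref{basic}, subtracting an $R$-linear combination of them lowers the maximal size in the support of $\phi$. Induction gives $\phi\in L$.
\end{proof}

\begin{proposition}\label{poly}
If all classes are finite, then $\bigoplus_E\mathcal R_E$ is stable under $*$ and $p_1$.
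\end{proposition}

\begin{proof}
The identity $\hat c(x)=z-1-k-c(x)$ shows that $b_s(\mu,\lambda)$ is a linear combination of $b_1(\lambda,\mu),\dots,b_s(\lambda,\mu)$ over $R$. This gives the claim for $*$.

Let $\phi\in\bigoplus\mathcal R_E$ and fix a class $E$. By Lemma \ref{local} there is a polynomial $\Phi$ over $R$ such that $\phi=\Phi(b_1,b_2,\dots)$ on the finite set of all $\beta^v$ with $\beta\in E$. By (\ref{shift}) and (\ref{pieri}), $k(p_1\phi)(\beta)$ is the sum of all finite residues of
$$
G_\beta(u)^{-1}\,\Phi\big(b_1(\beta)-1,\ b_2(\beta)-(u-1-k),\ \dots\big).
$$
This is the coefficient of $u^{-1}$ in the expansion at infinity. The coefficients of $\log G_\beta(u)$ at infinity are affine functions of the $b_s(\beta)$ over $R$. Hence the restriction of $p_1\phi$ to $E$ lies in $\mathcal R_E$.
\end{proof}

We first consider $k_0\notin\mathbb Q_{>0}$. On a cube $C$ let $t_i$ be the function equal to $1$ if the $i$-th neutral loop is filled and to $0$ otherwise. Put
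$$
\mathcal F_C=R[ht_1,\dots,ht_r]\subset R^C,\qquad \mathcal F_E=\bigoplus_{C\subset E}\mathcal F_C.
$$
The ring $\mathcal F_C$ is local and does not change if some $t_i$ is replaced by $1-t_i$. It is free over $R$, with the basis $\prod_{i\in S}ht_i$, $S\subset\{1,\dots,r\}$. Since $(ht_i)^2=h\cdot ht_i$, we have
$$
\mathcal F_C/h\mathcal F_C\cong\mathfrak A_r,\qquad ht_i\mapsto\varepsilon_i.
$$

\begin{lemma}\label{cube}
On a cube $C$ we have
\begin{equation}\label{bcube}
b_s=\mathrm{const}-\sum_{i=1}^rg_{s,i}\,ht_i,\qquad g_{s,i}=\sum_{x\in\nu_i}\frac{(c(x)+h)^{s-1}-c(x)^{s-1}}{h}.
\end{equation}
The matrix $(g_{s,i})$, $s\ge2$, has rank $r$ modulo $h$, and $\mathcal R_C=\mathcal F_C$.
\end{lemma}

\begin{proof}
The formula follows from the second part of Theorem \ref{classes}. Modulo $h$ we have $g_{s,i}=(s-1)\sum_{x\in\nu_i}c(x)^{s-2}$. The multisets $c(\nu_i)$ are non-empty and disjoint, so the columns are independent by Vandermonde's determinant. Hence some $r\times r$ minor is a unit in $R$, and each $ht_i$ can be expressed through the $b_s$.
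\end{proof}

The next proposition replaces Proposition \ref{poly} when the classes are infinite. It shows that the charged loops, unlike the neutral ones, do not link the coefficients of a regular element.

\begin{proposition}\label{negative}
Let $k_0\in\mathbb Q_{<0}$ and $z_0\in\mathbb Z+k_0\mathbb Z$. Then $\bigoplus_Eh^{\tau(E)}\mathcal F_E$ is stable under $p_1$.
\end{proposition}

\begin{proof}
Fix a class $E$ and a point $v$ at which some element of $E$ has an HV corner. Let $T$ be the part of (\ref{pieri}) coming from such corners, that is, from the zeros $v$ and $v+h$. Flipping the corner always changes the multiset of edges in the same way, so the results lie in one class $E'$. It is enough to show that $T$ maps $h^{\tau(E')}\mathcal F_{E'}$ to $h^{\tau(E)}\mathcal F_E$. We factor $T$ through an intermediate set.

Let $E^\circ$ be the set of pairs consisting of $\beta\in E$ and one of its paths having an HV corner at $v$. Call this path {\it active} and the other one {\it passive}. Replace the two edges of the corner by a {\it diagonal} edge $v-1\to v-k$, counted as one horizontal and one vertical step.

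The resulting multiset of edges is the same for all elements of $E^\circ$. So we can speak of its junctions and of its neutral and charged loops. The diagonal of a unit square can meet a lattice path only at its ends. Hence the proof of Lemma \ref{loops} still shows that in a charged loop the numbers of horizontal steps differ by $a$. The elements of $E^\circ$ are the choices of routes subject to the conditions in the proof of Theorem \ref{classes}. We define the cubes of $E^\circ$, the space $\mathcal F^\circ$ and the number $\tau^\circ$ as before. Let $K$ be the loop containing the diagonal.

Replacing the diagonal by the corner at $w=v$ or at $w=v-1-k$ gives the maps
$$
\pi:E^\circ\to E,\qquad\pi':E^\circ\to E'.
$$
If the passive path avoids $w$, the corresponding map is a bijection preserving the cubes and $\tau$. Otherwise $w$ becomes a junction and cuts $K$ into two segments $I$ and $J$. The differences of the numbers of horizontal steps add up, and each of them is $0$ or $\pm a$. This leaves four possibilities:

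(a) $I$ and $J$ are trivial, and $K$ is neutral;

(b) exactly one of $I,J$ is a loop, and it is of the same type as $K$;

(c) $I$ and $J$ are loops, one of them is neutral, and the other is of the same type as $K$;

(d) $I$ and $J$ are charged loops, and $K$ is neutral.

\noindent
The value of $\tau$ after the cut is $\tau^\circ+1$ in case (d), and $\tau^\circ$ in the other cases.

Let $t_K$ be $1$ if $\Gamma^-$ takes the route containing the diagonal, and $0$ otherwise. When $I$ or $J$ is a loop, define $t_I$ or $t_J$ in the same way, using the edges of the corner. Then the map is given by $t_I=t_J=t_K$, with the trivial segments omitted.

{\it Step 1: composition with $\pi'$ takes $h^{\tau(E')}\mathcal F_{E'}$ to $h^{\tau^\circ}\mathcal F^\circ$.} Except in case (d), $\pi'$ maps each cube into a cube. Each generator $ht$ pulls back to a generator or to one of the constants $0,h$, so the claim is clear. In case (d) the faces $t_K=0$ and $t_K=1$ of a cube are mapped isomorphically onto two cubes of $E'$. The pull-back of an element of $\mathcal F_{E'}$ is then $(1-t_K)\phi_0+t_K\phi_1$ with $\phi_0,\phi_1\in\mathcal F^\circ$. It lies in $h^{-1}\mathcal F^\circ$, as required.

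{\it Step 2: the residue.} Fix a cube of $E^\circ$ and two distant junctions $w_-<w_+$. For the corresponding $\beta\in E$ we have
$$
G_\beta(u)=\frac{u-w_+-h}{u-w_-}\prod\frac{u-\text{(start of the edge)}}{u-\text{(end of the edge)}}.
$$
The product is over the vertical edges between $w_-$ and $w_+$, and the edges of $\Gamma^-$ are shifted by $h$. The shift of each edge, as a function on the cube, lies in $\mathcal F^\circ$. We need the residue of $G_\beta^{-1}$ at $u=v+ht_K$.

Every factor coming from a vertex other than $v$ gives a unit of the local ring of the cube. The active vertical edge starting at $v$ gives the pole. A passive vertical edge entering or leaving $v$ gives the factor $h(2t_K-1)$ in the numerator or in the denominator respectively. So the residue is a unit times $(h(2t_K-1))^\epsilon$. Here $\epsilon=1$ if the passive path has a VH corner at $v$, $\epsilon=-1$ if it has an HV corner there, and $\epsilon=0$ otherwise. In terms of the cut at $w=v$, we have $\epsilon=-1$ in case (a), $\epsilon=1$ in cases (c) and (d), and $\epsilon=0$ in case (b) or if there is no cut.

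{\it Step 3: summation over the fibres of $\pi$.} It remains to show that for $\psi\in\mathcal F^\circ$ the sum of $(h(2t_K-1))^\epsilon\psi$ over the fibres lies in $h^{\tau(E)-\tau^\circ}\mathcal F_E$.

If $\epsilon=0$, then $\pi$ is a bijection preserving the cubes and there is nothing to prove. In case (a) the sum is $(\psi|_{t_K=1}-\psi|_{t_K=0})/h$, which lies in $\mathcal F_E$.

In cases (c) and (d) the map $\pi$ is an injection onto the set $t_I=t_J$. The sum is therefore
$$
h(t_I+t_J-1)\,\tilde\psi,
$$
where $\tilde\psi$ is any extension of $\psi$ to $E$. In case (c) let, say, $I$ be neutral and $J$ be of the same type as $K$. Substituting $t_K=t_J$ gives an extension $\tilde\psi\in\mathcal F_E$, so the sum lies in $\mathcal F_E$. In case (d) the functions $t_I$ and $t_J$ are constant on each cube of $E$. On such a cube the sum is either zero, or $\pm h$ times the restriction of $\psi$ to a face. So it lies in $h\mathcal F_E$, as required.
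\end{proof}

\begin{thm}\label{lattice}
If $k_0\notin\mathbb Q_{\ge0}$, then $L=\bigoplus_Eh^{\tau(E)}\mathcal F_E$.
\end{thm}

\begin{proof}
Let $L'$ be the right-hand side. It is stable under the $b_s$ by Lemma \ref{cube}. It is stable under $*$, since the reflection preserves cubes and $\tau$. If the classes are finite, then $\tau$ is constant and $\mathcal F_E=\mathcal R_E$. So stability under $p_1$ follows from Proposition \ref{poly} in this case, and from Proposition \ref{negative} otherwise. The element $1$ is the function $\prod_{i=1}^{r_0}(1-t_i)$ on the cube of $(\emptyset,\emptyset)$. It lies in $L'$ because $\tau(E_0)=-r_0$.

Let $\phi\in L'$, and let $\beta\in E$ have maximal size in its support. Then $\phi$ vanishes on all bipartitions obtained from $\beta$ by filling loops. So $\pm\phi(\beta)$ is the iterated difference of $\phi$ along the $o(\beta)$ empty loops, and it is divisible by $h^{\tau(E)+o(\beta)}$. By Proposition \ref{order} we get $\phi(\beta)/W_\beta\in R$. Now apply Lemma \ref{compare}.
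\end{proof}

For irrational $k$, the existence of a regular basis and the orders of the poles were established in \cite[Theorem 3.6 and Corollary 3.7]{SV2}. We can now give a closed formula, valid also for negative rational $k$.

\begin{corollary}
Let $k\notin\mathbb Q_{\ge0}$ be fixed, and let $C(\alpha)$ be the cube of $\alpha$ at $z=z_0$. The functions
$$
Q_\alpha=\sum_{\beta\in C(\alpha),\ \beta\subset\alpha}\frac{W_\alpha}{W_\beta}P_\beta
$$
are regular at $z=z_0$, and their values there form a basis of $\Lambda^\pm$. The order of the pole of $P_\alpha$ at $z=z_0$ equals the number of filled loops of $\alpha$.
\end{corollary}

\begin{proof}
By Proposition \ref{order}, $Q_\alpha$ is a unit multiple of $h^{\tau}\prod h(1-t_i)$, where the product is over the empty loops of $\alpha$. These products form a basis of $h^\tau\mathcal F_C$.

The function $P_\alpha$ is $W_\alpha$ times the indicator of $\alpha$. The product of $h^j$ and this indicator lies in $\mathcal F_C$ exactly when $j\ge r$. So the order of the pole is $r-o(\alpha)$.
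\end{proof}

Now let $k_0\in\mathbb Q_{>0}$. Then all classes are finite. Indeed, $\eta_E$ determines the number of boxes of $\lambda$ with content greater than $|z_0|$, only finitely many boxes have smaller or equal content, and $|\lambda|-|\mu|=b_1$. Put
$$
\gamma=\prod(z-m-kn),
$$
where the product is over the finitely many $m,n\in\mathbb Z_{>0}$ with $z_0=m+k_0n$.

\begin{thm}\label{positive}
If $k_0\in\mathbb Q_{>0}$, then $L=\gamma^{-1}\bigoplus_E\mathcal R_E$.
\end{thm}

\begin{proof}
We first check that the right-hand side contains $1$. Let $t\in\mathcal R_{E_0}$ be the function from the second part of Lemma \ref{local}, with $v=0$ and $f(u)=u$. It vanishes at $(\emptyset,\emptyset)$.

For any other $\beta\in E_0$ the diagram $\lambda$ is non-empty, since $|\lambda|=|\mu|$. Its only box with $c(x)\equiv0$ is $(11)$, and for it $c(x)=0$. As $\eta_\beta=0$, the diagram $\mu$ has exactly one box $y=(nm)$ with $\hat c(y)\equiv0$. So $t(\beta)=-(z-m-kn)$. Thus
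$$
\prod(t+z-m-kn)\in\mathcal R_{E_0},
$$
taken over the same pairs as in $\gamma$, is $\gamma$ times the indicator of $(\emptyset,\emptyset)$. Proposition \ref{poly} and Lemma \ref{compare} now give $L\subset\gamma^{-1}\bigoplus\mathcal R_E$.

The module $L$ is stable under the integrals. So for the opposite inclusion it is enough to prove that
$$
\Omega_E=\gamma^{-1}\sum_{\beta\in E}\hat P_\beta
$$
is regular. Its coefficients lie in $\mathbb Q(k,z)$, and their poles lie on the lines $k=\mathrm{const}$ and $z=m+kn$, $m,n\in\mathbb Z$. We show that none of these lines passing through $(k_0,z_0)$ is a pole.

Consider such a line $z=m+kn$, and choose a point $(k_1,z_1)$ on it with $k_1$ transcendental. Bipartitions equivalent at this point are equivalent along the whole line. So $E$ is a union of classes at $(k_1,z_1)$. For $k=k_1$ the function $\gamma$ has a simple zero at $z_1$ if $m,n>0$, and it does not vanish there otherwise. Hence the order of $\gamma^{-1}$ equals the number $\tau$ for $(k_1,z_1)$. By Theorem \ref{lattice}, $\Omega_E$ is regular at $z_1$ for $k=k_1$, so the line is not a pole.

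For the line $k=k_0$ we work over the localisation $\mathcal O$ of $\mathbb C(z)[k]$ at $k-k_0$, in which $\gamma$ is a unit. We use the identity \cite[Proposition 2.3]{St}
$$
p_1^d=d!\sum_{|\lambda|=d}P_\lambda/n_\lambda.
$$
Fix $d,d'$ and let $|\lambda|=d$, $|\mu|=d'$. The numerator and the denominator of $M_{\lambda,\mu}$ are polynomials over $\mathcal O$ in the power sums of the contents of $\lambda$ and of $\mu$. Their values are units of $\mathcal O$. These power sums are the eigenvalues of the restrictions of $\mathcal B^{(s)}$ to $\Lambda^+$ and of their $*$-conjugates on $\Lambda^-$. Hence the operator with the eigenvalues $M_{\lambda,\mu}^{-1}$ on $P_\lambda P_\mu^*$ is defined over $\mathcal O$. Applying it to $p_1^dp_{-1}^{d'}/(d!\,d'!)$, we see that
$$
\sum_{|\lambda|=d,\ |\mu|=d'}\frac{P_\lambda P_\mu^*}{W_{\lambda,\mu}}\in\mathcal O\otimes\Lambda^\pm.
$$
By Lemma \ref{basic} this element is $\sum_{|\lambda|=d,|\mu|=d'}\hat P_{\lambda,\mu}$ plus a combination of $\hat P_\beta$ of smaller size.

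In the residue field $\mathbb C(z)$ no $c(x)$ equals any $\hat c(y)$. So the values of the $b_s$ there determine the multisets of contents of $\lambda$ and of $\mu$ separately. Let $Y$ be the set of $\beta\in E$ with $|\lambda|=d$ and $|\mu|=d'$. By Lemma \ref{local}, some polynomial in the $b_s$ over $\mathcal O$ equals $1$ on $Y$ and vanishes on all other bipartitions of size at most $d+d'$. Applying the corresponding integral, we get $\sum_{\beta\in Y}\hat P_\beta\in\mathcal O\otimes\Lambda^\pm$. Summation over $d,d'$ shows that $k=k_0$ is not a pole of $\Omega_E$.
\end{proof}

\section{Algebra of integrals in generalised eigenspaces}

We keep the notation of the previous section. Theorems \ref{lattice} and \ref{positive} decompose $L$ into summands $L_E$ supported on the classes. The operators $\mathcal B^{(s)}-b_s(E)$, with $b_s(E)$ evaluated at $(k_0,z_0)$, are nilpotent on $L_E/\mathfrak mL_E$. Since $L/\mathfrak mL=\Lambda^\pm$, we conclude that $V_E=L_E/\mathfrak mL_E$.

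\begin{thm}\label{free}
If $k_0\notin\mathbb Q_{\ge0}$, then $A_E\cong\mathfrak A_r$, and $V_E$ is a free $A_E$-module with one generator for each cube of $E$. If $k_0\in\mathbb Q_{>0}$, then $A_E\cong\mathcal R_E/\mathfrak m\mathcal R_E$, and $V_E$ is its regular representation.
\end{thm}

\begin{proof}
In the first case $V_E\cong\bigoplus_C\mathcal F_C/h\mathcal F_C$ is a sum of copies of $\mathfrak A_r$. By (\ref{bcube}), $\mathcal B^{(s)}$ with $s\geq2$ acts on each copy as multiplication by
$$
b_s(E)-(s-1)\sum_{i=1}^r\varepsilon_i\sum_{x\in\nu_i}c(x)^{s-2},
$$
while $\mathcal B^{(1)}$ is a scalar. By Theorem \ref{classes} these elements do not depend on the cube. By Lemma \ref{cube} they generate $\mathfrak A_r$.

In the second case $L_E=\mathcal R_E\Omega_E$ is free of rank one over $\mathcal R_E$, and the $b_s$ generate $\mathcal R_E/\mathfrak m\mathcal R_E$ over $\mathbb C$.
\end{proof}

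Together with Theorem \ref{classes}, this proves the first two parts of Theorem \ref{main}. We now identify the algebra for $k_0\in\mathbb Q_{>0}$.

Let $S=\mathbb C[w_1,w_2]$, and let $S^\vee$ be the span of the basis dual to the monomials, with $S$ acting by contraction. The box $x=(ij)$ labels the monomial $w_1^{j-1}w_2^{i-1}$ and also its dual. Give the monomial the degree $c(x)$ and the dual monomial the degree $\hat c(x)$, both evaluated at $(k_0,z_0)$. Then $S\oplus S^\vee$ is a graded $S$-module with finite-dimensional components.

Define $X_E$ as the {\it variety of graded submodules} $U\subset S\oplus S^\vee$ with
$$
\dim U_v=\dim S_v-\eta_E(v)\quad\text{for all }v.
$$
For almost all $v$ this condition forces $U_v=S_v$. So $X_E$ is a closed subvariety of a finite product of Grassmannians.

\begin{thm}\label{coh}
If $k_0\in\mathbb Q_{>0}$, then $A_E\cong H^*(X_E,\mathbb C)$.
\end{thm}

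\begin{proof}
Let $\mathbb T$ be a two-dimensional torus, with $H^*_{\mathbb T}(\mathrm{pt})=\mathbb C[k-k_0,z-z_0]$. Let it act on the monomial $x$ with the weight $c(x)$ minus its degree, and on the dual monomial $y$ with the weight $\hat c(y)$ minus its degree. This defines an action on $X_E$. The weights in each degree are distinct. So the fixed points are the modules $\mathcal I_\lambda\oplus\mathcal M_\mu$ with $(\lambda,\mu)\in E$, where $\mathcal I_\lambda\subset S$ is spanned by the boxes outside $\lambda$ and $\mathcal M_\mu\subset S^\vee$ by the boxes of $\mu$.

We claim that $X_E$ has no odd cohomology. For $U\in X_E$ let $\mathcal I$ be its projection to $S$, and let $\mathcal M=U\cap S^\vee$. Stratify $X_E$ by $\dim\mathcal M$, which is finite and upper semicontinuous. Each stratum maps onto the variety of its pairs $(\mathcal I,\mathcal M)$, with the fibres $\Hom_S(\mathcal I,S^\vee/\mathcal M)_0$.

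The module $S^\vee$ is injective and $\mathcal I$ has projective dimension at most one. So
$$
\Ext^1(\mathcal I,S^\vee/\mathcal M)=\Ext^2(\mathcal I,\mathcal M)=0.
$$
The dimension of the fibre is therefore an Euler characteristic, determined by the Hilbert functions, and the stratum is a vector bundle over its base.

Replace $\mathcal M$ by its annihilator. Then the base becomes a disjoint union of products $Y'\times Y''$ of varieties of graded ideals with fixed Hilbert functions. Each factor is projective, and it is open and closed in the fixed locus of a $\mathbb C^*$-action on a Hilbert scheme of points of $\mathbb C^2$. So it is smooth. It has finitely many $\mathbb T$-fixed points, and hence no odd cohomology \cite{BB}. The claim now follows from the long exact sequences for cohomology with compact supports.

Consequently (see \cite{GKM}), $\mathcal H=R\otimes_{H^*_{\mathbb T}(\mathrm{pt})} H^*_{\mathbb T}(X_E)$ is free over $R$, restriction to the fixed points embeds it in $R^E$, and $\mathcal H/\mathfrak m\mathcal H=H^*(X_E)$. It is enough to prove that $\mathcal H=\mathcal R_E$.

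Sum $(v+\omega)^{s-1}$ over all $v$ and all equivariant Chern roots $\omega$ of the virtual bundle $S_v-U_v$. This class restricts to $b_s$, so $\mathcal R_E\subset\mathcal H$.

For the converse we reduce to codimension one, as in \cite{GKM}. The module $\mathcal R_E\cong L_E$ is a finitely generated direct summand of the free module $L$, so it is free. Hence it is the intersection of its localisations at the primes $\mathfrak p\subset R$ of height one. Fix $\mathfrak p$, and let $E'\subset E$ be a class of bipartitions with the same $b_s$ modulo $\mathfrak p$. By Lemma \ref{local}, applied to $R_{\mathfrak p}$, we need only show that the restriction of $\mathcal H$ to $E'$ lies in $R_{\mathfrak p}\mathcal R_{E'}$.

Let $\mathfrak p=(k-k_0)$. Then $E'$ is the set of fixed points of one of the products $Y'\times Y''$, embedded in $X_E$ by $U=\mathcal I\oplus\mathcal M$. The cohomology of the Hilbert scheme of $\mathbb C^2$ is generated by the Chern classes of the tautological bundle \cite{ES}. The same then holds for its equivariant cohomology. By the localisation theorem it also holds for $Y'$ and $Y''$, after localising at $\mathfrak p$. So on $E'$ every element of $\mathcal H$ is a polynomial over $R_{\mathfrak p}$ in the power sums of the $c(x)$, $x\in\lambda$, and in those of the $\hat c(y)$, $y\in\mu$. No $c(x)$ is congruent to any $\hat c(y)$ modulo $\mathfrak p$. So these power sums lie in $R_{\mathfrak p}\mathcal R_{E'}$ by the second part of Lemma \ref{local}.

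For any other $\mathfrak p$ the parameter $k$ is transcendental in the residue field, and the irrational case of Section 3 applies. The set $E'$ is a single point unless $\mathfrak p=(h)$ with $h=z-m-kn$ for some integers $m,n$. In that case $E'$ is a cube, and the proof of Lemma \ref{cube} gives
$$
R_{\mathfrak p}\mathcal R_{E'}=R_{\mathfrak p}[ht_1,\dots,ht_r].
$$
Identify the box $x$ of $S$ with the box $y$ of $S^\vee$ when $\hat c(y)=c(x)+h$. Denote the two basis vectors by $e_x$ and $e_x^\vee$.

Let $(\lambda,\mu)$ be the minimal element of $E'$. The diagrams $\nu_i$ are the connected components of the set of boxes common to $\mathcal I_\lambda$ and $S^\vee/\mathcal M_\mu$. For $s_1,\dots,s_r\in\mathbb C$ send $e_x$ to $s_ie_x^\vee$ if $x\in\nu_i$, and to zero otherwise. This is a homomorphism $\mathcal I_\lambda\to S^\vee/\mathcal M_\mu$. Its graph is a point of $X_E$, which meets $\langle e_x,e_x^\vee\rangle$ in the line $(1:s_i)$ for $x\in\nu_i$.

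Since $X_E$ is closed, we obtain an equivariant map $(\mathbb P^1)^r\to X_E$. It takes the fixed points to $E'$, and the tangent weights on each factor are $\pm h$. The equivariant classes of $(\mathbb P^1)^r$ restrict to polynomials in the $ht_i$. This completes the proof.
\end{proof}

To finish the proof of Theorem \ref{main}, let $k=a/a'>0$ in lowest terms, and let $p_0$ be arbitrary. Choose an integer $D\ge2$ with $Da>|z|$. There are exactly $D+1$ boxes of content $Da$. Let $\lambda$ consist of one of them and of all boxes of smaller content, and let $E$ be the class of $(\lambda,\emptyset)$. A point of $X_E$ is then just a hyperplane in $S_{Da}$. So $X_E=\mathbb P^D$ and
$$
A_E\cong\mathbb C[\varepsilon]/(\varepsilon^{D+1}),
$$
which is not isomorphic to any $\mathfrak A_r$.

\section{Concluding remarks}

For $k=-1$ every loop consists of one horizontal and one vertical edge, so it is charged. Hence $r=0$, and the integrals are diagonalisable for all $p_0$. This agrees with the regularity of the Schur--Laurent functions in \cite{SV1}.

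For other negative rational $k$ Jordan blocks do occur. Take $k=-1/2$ and $p_0=-1$, the values corresponding to the pair $(\mathfrak{gl}(1,2),\mathfrak{osp}(1,2))$ in \cite{SV3}. The class $E_0$ has one neutral loop, with the routes $-\frac12\to0\to1$ and $-\frac12\to\frac12\to1$. So $V_{E_0}$ is a free module of infinite rank over the dual numbers.

For positive rational $k$ the variety $X_E$ may be singular, and $V_E$ may contain several independent eigenfunctions. For $k=1$ and $p_0=3$ the class $E_0$ consists of $(\emptyset,\emptyset)$ and the four bipartitions with $|\lambda|=|\mu|=2$. The strata of $X_{E_0}$ are $\mathbb C^2$ and $\mathbb P^1\times\mathbb P^1$, so its even Betti numbers are $1,2,2$. The socle of $A_{E_0}$ therefore has dimension at least two.

We have not considered the deformed CMS systems of \cite{Se,SV3} for rational $k$. It would be interesting to find out how much of Theorem \ref{main} passes to their algebras of quasi-invariants.

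\end{document}
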